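\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\prend}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\mup}{\mu_{\rm pol}}
\newcommand{\muz}{\mu_{\rm zer}}
\newcommand{\mud}{\mu_{\rm dbl}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

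\begin{document}

\title{Local universality for Pad\'e approximants\\ of random power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the near-diagonal Pad\'e approximants of a random power series at distance $1/n$ from its natural boundary. Let the coefficients be i.i.d.\ with finite positive variance, possibly discrete. We show that almost surely the approximant of order $n$, viewed at this scale from a uniform point of the unit circle, converges in law to a universal random meromorphic function. Consequently the rescaled distances of the poles and zeros from the circle, and the rescaled lengths of the Froissart doublets, have limit laws that do not depend on the noise. The law for the poles is symmetric, with tails asymptotic to $1/(4x)$. This establishes the universality observed numerically by Bessis and Perotti (2009), with width $1/n$ in place of their conjectured $(\log n)/n$. The results persist for colored noise and in the presence of a signal. The main step is a uniqueness theorem for a Pad\'e problem whose data is white noise on an interval.
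\end{abstract}

\tableofcontents

\section{Introduction}

As a rule, a power series with independent coefficients cannot be continued past its circle of convergence. This goes back to Steinhaus and Ryll-Nardzewski, see \cite{Kah}. Breuer and Simon \cite{BS}, for bounded coefficients, and Dostoglou and Valettas \cite{DV2}, under an anti-concentration condition, showed that this natural boundary is a strong one: the integral means of the series blow up over every arc.

The Pad\'e approximants of the series live on both sides of the circle. Given $F(z)=\sum_{k\ge0}X_kz^k$ and integers $m,n\geq0$, there are polynomials $P$ and $Q\not\equiv0$ with
\begin{equation}\label{eq:pade}
\deg P\le m,\qquad \deg Q\le n,\qquad QF-P=O(z^{m+n+1}).
\end{equation}
The quotient $P/Q$ does not depend on their choice and is the $[m,n]$-Pad\'e approximant of $F$. Froissart \cite{Fr} noticed that noise in the coefficients produces pole--zero pairs, now called doublets, near the unit circle. Pad\'e denoising works by recognizing and discarding these pairs, so it depends on knowing their statistics. How the poles build up the natural boundary is also the question that motivates \cite{DV2}.

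Dostoglou and Valettas \cite{DV1} proved clustering on circles for independent coefficients with bounded densities and bounded moments. They treat the zeros when $m$ is much larger than $n\log n$, and the poles when $m$ is fixed. Applications use the approximants with $m\approx n$. For these, Barone studied the mean density of the poles and its concentration on the circle, for complex Gaussian noise \cite{Ba1} and for spherically distributed noise \cite{Ba2}. A much finer picture was proposed in \cite[Section III]{BP} on the basis of experiments with seven kinds of noise, some of them correlated (see also \cite{BPV}). It can be summarized as follows:
\begin{quote}
(Bessis, Perotti, 2009). \it The radial distribution of the poles of the diagonal and subdiagonal approximants is the same for all kinds of noise. It is Lorentzian, with a width conjectured to be of order $(\log n)/n$, and the arguments are uniform. The zeros behave analogously.
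\end{quote}
The rate at which the doublets shrink is listed as unknown in \cite[Section 2.3]{PW}.

In this article we prove universality, and we determine the width, the tails of the radial law, and the size of the doublets. Throughout, we fix a sequence $m_n$ with $m_n/n\to1$. We write $\mathfrak P_n$ for the $[m_n,n]$-Pad\'e approximant of $F$, and $\mathcal P_n$, $\mathcal Z_n$ for its poles and zeros in $\CC\setminus\{0\}$, counted with multiplicity after common factors are cancelled.

\begin{theorem}\label{thm:main}
There are probability measures $\mup,\muz$ on $\RR$ and $\mud$ on $(0,\infty)$ with the following property. Let $\{X_k\}_{k=0}^\infty$ be i.i.d.\ real or complex random variables with finite positive variance. Then almost surely, in the sense of weak convergence,
\begin{equation}\label{eq:limits}
\begin{gathered}
\frac1n\sum_{\lambda\in\mathcal P_n}\delta_{(\arg\lambda,\;n\log|\lambda|)}\to\frac{d\theta}{2\pi}\otimes\mup,
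\qquad
\frac1n\sum_{\lambda\in\mathcal Z_n}\delta_{(\arg\lambda,\;n\log|\lambda|)}\to\frac{d\theta}{2\pi}\otimes\muz,\\
\frac1n\sum_{\lambda\in\mathcal P_n}\delta_{\,n\dist(\lambda,\mathcal Z_n)}\to\mud .
\end{gathered}
\end{equation}
The measure $\mup$ is symmetric, and
\begin{equation}\label{eq:tail}
\mup\big((x,\infty)\big)=\frac1{4x}+O(x^{-5/4}),\qquad x\to\infty .
\end{equation}
\end{theorem}

Thus the tails are those of a Lorentzian, while the width has no logarithmic factor. Section \ref{S:further} explains where a logarithm does appear. We do not claim that $\mup$ is exactly a Lorentzian.

Theorem \ref{thm:main} follows from a statement about individual power series. Let $B$ be a complex Brownian motion with $\E|B_t|^2=t$, and consider the Gaussian entire function
\begin{equation}\label{eq:A}
A(\zeta)=\int_0^2e^{t\zeta}\,dB_t .
\end{equation}
With $N=m_n+n+1$, put
\begin{equation}\label{eq:An}
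S_n(z)=\sum_{k<N}X_kz^k,\qquad A_n^\theta(\zeta)=n^{-1/2}S_n(e^{i\theta+\zeta/n}).
\end{equation}

\begin{definition}
A deterministic series $F$ is {\it locally Gaussian} if, for $\theta$ uniform on $[0,2\pi)$, the random entire functions $A_n^\theta$ converge in law to $\kappa A$, where $\kappa\in(0,\infty)$ is a random variable independent of $A$.
\end{definition}

\begin{theorem}\label{thm:transfer}
There is a random meromorphic function $\Phi$, measurable with respect to $A$, such that for every locally Gaussian series
\[
n^{-1/2}\,\mathfrak P_n(e^{i\theta+\zeta/n})\longrightarrow\kappa\,\Phi(\zeta)
\]
in law, for locally uniform convergence in the spherical metric. Every such series satisfies \eqref{eq:limits}, with the same limit measures, and $\mup$ is symmetric and satisfies \eqref{eq:tail}.
\end{theorem}

The hypothesis is a central limit theorem of the type found by Salem and Zygmund \cite{SZ}, whose functional form is due to Angst and Poly \cite{AP}. The next version allows colored noise and a signal made of damped or undamped oscillations. Together with Theorem \ref{thm:transfer} it implies Theorem \ref{thm:main}, by taking $h$ and $c_k$ constant.

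\begin{proposition}\label{prop:noise}
Let $\{\xi_k\}_{k=0}^\infty$ be independent, with mean zero and variance one. Assume that they are identically distributed, or that $\sup_k\E|\xi_k|^{2+\delta}<\infty$ for some $\delta>0$. Let $h\not\equiv0$ be a power series with absolutely summable coefficients, and let $c_k=\sum_{j=1}^J\beta_je^{ik\phi_j}+o(1)$ with $\phi_j\in\RR$. Then
\[
F(z)=h(z)\sum_{k\ge0}\xi_kz^k+\sum_{k\ge0}c_kz^k
\]
is almost surely locally Gaussian.
\end{proposition}

For the zeros of the partial sums $S_n$, the analogous radial law is due to Shepp and Vanderbei \cite{SV} and to Ibragimov and Zeitouni \cite{IZ}. The Pad\'e denominator, however, is a null vector of an $n\times(n+1)$ Hankel matrix. There is no evident reason for its zeros near $e^{i\theta}$ to be determined by $S_n$ near $e^{i\theta}$, and for discrete noise the matrix may fail to have full rank.

We do not estimate the singular values of that matrix. Instead we pass to the limit in \eqref{eq:pade}, which becomes
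\[
QA=P+e^{2\zeta}R
\]
for three entire functions $P,Q,R$. In Theorem \ref{thm:unique} we show that this equation has exactly one solution which is stationary under vertical translations and has the right growth. Gaussian coefficients are used only to construct one solution for which estimates are available.

These estimates, in Section \ref{S:hankel}, adapt two known devices: the fractional moment bound of Aizenman and Molchanov \cite{AM}, and the change of variables, or loop equation, of Johansson \cite{Jo}. Keeping the limit of a solution jointly with the noise, as a translation invariant random object, is in the spirit of Aizenman and Wehr \cite{AW}. Section \ref{S:reference} constructs the reference solution, Section \ref{S:unique} proves uniqueness, and Section \ref{S:conv} deduces Theorem \ref{thm:transfer}. Section \ref{S:prelim} collects background material. Proposition \ref{prop:noise} is proved in the Appendix.

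\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
The unit circle is $\TT$. Spaces of entire functions carry the topology of locally uniform convergence. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $M_r(U)$ for the mean of $U$ over the circle $|\zeta|=r$. The Riesz measure of a subharmonic function $U$ is $\frac1{2\pi}\Delta U$. The letters $C,c$ denote positive constants which may change at each occurrence, with dependence on parameters shown by subscripts. The notation $a\lesssim b$ means $a\le Cb$.

\subsection{Complex Analysis background}
We use the following properties of functions of the Cartwright class, see \cite[Lectures 6, 16 and 17]{Lev}.

\begin{fact}\label{f:cart}
Let $u\not\equiv0$ be entire with $|u(\zeta)|\le K(1+|\zeta|)^pe^{b|\re\zeta|}$, and set
\[
h_\pm(u)=\pm\limsup_{x\to\infty}x^{-1}\log|u(\pm x)|.
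\]
Then
\[
|u(\zeta)|\le C_pK(1+|\zeta|)^p\exp\big(\max\{h_-\re\zeta,\;h_+\re\zeta\}\big),
\]
and $u$ has $(h_+-h_-+o(1))\,r/\pi$ zeros in $|\zeta|\le r$. For two such functions, $h_\pm(uv)=h_\pm(u)+h_\pm(v)$.
\end{fact}

Let $\mathsf P[U]$ denote the Poisson integral in the half-plane $\re\zeta<0$ of the values of $U$ on the imaginary axis. The Phragm\'en--Lindel\"of principle gives:

\begin{fact}\label{f:poisson}
If $U$ is subharmonic near $\{\re\zeta\le0\}$ and $U(\zeta)\le K+p\log(1+|\zeta|)$ on this half-plane, then $U\le\mathsf P[U]$ for $\re\zeta<0$.
\end{fact}

Recall also two consequences of the Poisson--Jensen formula for an entire $u\not\equiv0$. If $M_r(\log|u|)\le o(r)$, then $u$ has $o(r)$ zeros in $|\zeta|\le r$. If $M_r(\log^+|u|)=o(r)$, then $u$ and $u'$ are of minimal exponential type. A zero-free function of minimal exponential type is constant.

\subsection{Probabilistic tools}\label{S:prob}
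The law of $A$ is invariant under the shifts $\tau_yA=A(\cdot+iy)$, $y\in\RR$. Since $A$ is Gaussian and its covariance tends to zero along vertical lines, this flow is ergodic. Integration by parts in \eqref{eq:A} shows that Fact \ref{f:cart} applies to $A$. We have $h_-(A)=0$ a.s., because $A(-x)$ is Gaussian with variance of order $1/x$.

\begin{fact}\label{f:indep}
If $(\tau_yA,Y)$ has the law of $(A,Y)$ for every $y$, then $Y$ is independent of $A$.
\end{fact}

Indeed, the conditional probability given $A$ of an event defined by $Y$ is an invariant function of $A$, hence a constant.

A random discrete multiset in $\CC$ is {\it stationary} if its law is invariant under vertical translations. In the coordinates $\zeta=t+iy$ its mean measure is then $\mu(dt)\,dy/2\pi$, and we call $\mu$ its {\it radial law}. The ergodic theorem, applied in each strip $|t|\le K$, gives:

\begin{fact}\label{f:empty}
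A stationary set which a.s.\ has $o(r)$ points in $|\zeta|\le r$ is a.s.\ empty.
\end{fact}

The next elementary fact will turn Fatou's lemma into convergence.

\begin{fact}\label{f:mass}
Let $\mu_n,\mu$ be measures on a locally compact separable metric space, with total masses at most $1+o(1)$ and at least $1$, respectively. Suppose that $\liminf\int\varphi\,d\mu_n\ge\int\varphi\,d\mu$ for all continuous $\varphi\ge0$ of compact support. Then $\mu$ is a probability measure and $\mu_n\to\mu$ weakly.
\end{fact}

Finally, suppose that each of countably many random objects is defined together with $A$, and that each joint law is invariant under a flow extending $\tau_y$. If the objects are taken conditionally independent given $A$, then the law of the whole family is invariant too.

\section{Main Results}

\subsection{The limiting Pad\'e problem}

A {\it solution} for $A$ is a triple $s=(P,Q,R)$ of entire functions, not all zero, such that
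\begin{equation}\label{eq:sol}
QA=P+e^{2\zeta}R .
\end{equation}
Two solutions are {\it equivalent} if they differ by a zero-free entire factor. We write $\langle s\rangle$ for the class of $s$. For questions of measurability, a class is identified with the holomorphic curve $[P:Q:R]$ together with the divisor of the common zeros. The shifts act by
\[
\tau_y(A,P,Q,R)=(A,P,Q,e^{2iy}R)(\cdot+iy),
\]
which preserves \eqref{eq:sol}. We measure growth by
\[
\rho(s)=\limsup_{r\to\infty}\frac\pi r\,M_r(\log\|s\|)\ \ge0,
\]
which depends only on the class. The {\it Wronskian} of two solutions is
\begin{equation}\label{eq:wr}
s\wedge\tilde s=Q\tilde R-\tilde QR=e^{-2\zeta}(P\tilde Q-\tilde PQ).
\end{equation}
The two expressions together show that
\begin{equation}\label{eq:wr-bound}
|s\wedge\tilde s|\le\|s\|\,\|\tilde s\|\,e^{-2(\re\zeta)^+}.
\end{equation}

\begin{definition}
A random solution $s$ for $A$ is {\it admissible} if the law of $(A,\langle s\rangle)$ is invariant under all $\tau_y$, and $\E\rho(s)\le1$.
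\end{definition}

The definition allows $s$ to depend on randomness other than $A$. For a limit of Pad\'e approximants, this randomness stands for the influence of the rest of the circle. The next theorem says that there is no such influence.

\begin{theorem}\label{thm:unique}
Admissible solutions exist, and there is a measurable map $A\mapsto\langle s_A\rangle$ such that every admissible solution is a.s.\ equivalent to $s_A$. The components $P,Q$ of $s_A$ are a.s.\ nonzero and have no common zeros. The radial law $\mup$ of the zeros of $Q$ and the radial law $\muz$ of the zeros of $P$ are probability measures. Moreover, $\mup$ is symmetric and satisfies \eqref{eq:tail}.
\end{theorem}

The function $\Phi$ of Theorem \ref{thm:transfer} is the quotient $P/Q$ for $s_A$.

\subsection{Gaussian Hankel determinants}\label{S:hankel}

Let $\{a_k\}_{k\in\mathbb Z}$ be independent standard complex Gaussians. For $\varphi(w)=\sum\varphi_kw^k$ holomorphic near $\TT$, set $L(\varphi)=\sum\varphi_ka_k$. The functional $L$ always acts in the variable $w$. Given a monic polynomial $\sigma$ of degree $\alpha$ and an integer $d\geq2$, let
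\[
H=\big(L(\sigma w^{i+j})\big)_{0\le i,j<d},\qquad D_d[\sigma]=\det H .
\]
The matrix $H$ depends only on $a=(a_0,\dots,a_M)$, where $M=2d-2+\alpha$. The linear map $a\mapsto H$ is onto the Hankel matrices, so $H$ is a.s.\ invertible. With $\mathbf v(u)=(1,u,\dots,u^{d-1})^T$, put
\[
G(u,v)=\mathbf v(u)^TH^{-1}\mathbf v(v),\qquad K(w)=G(w,w).
\]
Then $G$ is symmetric, and $G(u,w)=\sum_iu^iq_i(w)$ with $L(\sigma q_iw^j)=\delta_{ij}$. Consequently
\begin{equation}\label{eq:repro}
L\big(\sigma\,G(u,w)\,q(w)\big)=q(u),\qquad L\big(\sigma\,(TG)(w,w)\big)=\operatorname{tr}T .
\end{equation}
Here $q$ is any polynomial of degree less than $d$, and $T$ is any linear operator on such polynomials, acting in the first variable of $G$.

\begin{lemma}\label{lem:wegner}
Let $\omega(u)=|\sigma(u)|\big(\sum_{k=0}^M|u|^{2k}\big)^{-1/2}$. If $\sigma(u)\sigma(v)\ne0$, then
\[
\|G(u,v)\|_{3/2}\le C\big(\omega(u)\omega(v)\big)^{-1/2}.
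\]
\end{lemma}

\noindent{\it Proof.} Take distinct points $u_1,u_2$ at which $\sigma\ne0$. It suffices to bound in $L^{3/2}$ the entries of the symmetric $2\times2$ matrix
\[
\Gamma_{ij}=\sqrt{\omega(u_i)\omega(u_j)}\;G(u_i,u_j).
\]
This matrix is a rational function of $a$. It is invertible when $H=\sum_{j=1}^d\mathbf v(u_j)\mathbf v(u_j)^T$ with $u_1,\dots,u_d$ distinct, so it is a.s.\ invertible.

There is a unit vector $\mathbf n_j$, proportional to $(u_j^k)_{k=0}^M$, such that adding $t\mathbf n_j$ to $a$ adds $t\,\omega(u_j)\mathbf v(u_j)\mathbf v(u_j)^T$ to $H$. Write $a=t_1\mathbf n_1+t_2\mathbf n_2+a^\perp$, with $a^\perp$ orthogonal to both vectors. By the Woodbury formula,
\[
\Gamma^{-1}=\begin{pmatrix}t_1+b_1&b\\ b&t_2+b_2\end{pmatrix},
\]
where $b,b_1,b_2$ depend only on $a^\perp$. We condition on $a^\perp$. Each of $t_1,t_2$ is, given the other, a complex Gaussian of variance one. Its marginal law is complex Gaussian with variance at least one. For any such variable $t$ we have $\sup_c\E|t-c|^{-3/2}\le C$.

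Now $\Gamma_{11}=1/(t_1-c)$ with $c$ depending only on $t_2$. This bounds $\Gamma_{11}$, even conditionally on $t_2$, and $\Gamma_{22}$ is treated in the same way. If $|b|\le1$, we use $\Gamma_{12}=-b\,\Gamma_{11}/(t_2+b_2)$ and integrate first in $t_1$, then in $t_2$. If $|b|>1$, we use $\det\Gamma=-\Gamma_{12}/b$. It gives $\Gamma_{12}^2=\Gamma_{11}\Gamma_{22}+\Gamma_{12}/b$, and hence $|\Gamma_{12}|\le1+|\Gamma_{11}|+|\Gamma_{22}|$. \prend

The next lemma is the source of the constant in \eqref{eq:tail}. We need it for all even $\alpha$ as well as for $\alpha=1$.

\begin{lemma}\label{lem:loop}
Let $\alpha\ge1$ be an integer and $\psi(r)=\E\log|D_d[(w-r)^\alpha]|$. On the range $0\le r\le1-2(\alpha+1)/d$ the function $\psi$ is absolutely continuous, and a.e.
\begin{equation}\label{eq:psi-der}
\psi'(r)=\frac{\alpha^2r}{2(1-r^2)}+O_\alpha\big(d^{-1/4}(1-r)^{-5/4}\big).
\end{equation}
In particular, on this range,
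\begin{equation}\label{eq:psi}
\psi(r)=\E\log|D_d[1]|-\frac{\alpha^2}4\log(1-r^2)+O_\alpha(1).
\end{equation}
\end{lemma}

\noindent{\it Proof.} Constants in this proof may depend on $\alpha$. Put
\[
\sigma=(w-r)^\alpha,\qquad\gamma(w)=\frac1{w-r},\qquad\ell=\Big\lceil\frac1{1-r}\Big\rceil,\qquad\Upsilon=d^{3/4}\ell^{1/4}.
\]
Note that $(\alpha+1)\ell\le d$, so $\ell\le\Upsilon$. Define
\[
\mathcal X(\varphi)=\E L(\sigma K\varphi),\qquad J=\mathcal X(\gamma),\qquad I=\E L(\sigma\gamma\,wK').
\]
By \eqref{eq:repro}, $\mathcal X(1)=d$. Since $\bar a$ has the law of $a$, the numbers $I$ and $J$ are real.

Lemma \ref{lem:wegner}, applied on $\TT$, shows that the coefficients of $G$ are bounded in $L^{3/2}$, locally uniformly in $r<1$. Thus the logarithmic derivatives of $D_d[\sigma]$ that occur below are integrable, and we may differentiate under the expectation. Since $\partial_r\log D_d[\sigma]=-\alpha L(\sigma K\gamma)$, we get
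\begin{equation}\label{eq:psiJ}
\psi'(r)=-\alpha J .
\end{equation}
We first prove rough bounds, and then an exact identity in which they control the error terms.

\begin{claim}\label{cl:rough}
We have $|J|\lesssim\Upsilon$ and $|I|+|\mathcal X(w\gamma^2)|\lesssim\ell\,\Upsilon$.
\end{claim}

\noindent{\it Proof of Claim \ref{cl:rough}.} We have $\omega(w)\gtrsim|w-r|^\alpha d^{-1/2}$ on $\TT$, and $\omega(u)\gtrsim\ell^{-\alpha-1/2}$ on the circle $|u-r|=(1-r)/2$. From now on let $|u-r|\le(1-r)/4$. Lemma \ref{lem:wegner} and Cauchy's formula give, for $w\in\TT$ and $j=0,1$,
\begin{equation}\label{eq:Gj}
|\sigma(w)|\,\|\partial_u^jG(u,w)\|_{3/2}\lesssim\ell^{\,j}(\ell d)^{1/4}\big(\ell|w-r|\big)^{\alpha/2}.
\end{equation}
Let $\Pi(w)=(1+w+\dots+w^{\ell-1})^{\alpha+1}$, a polynomial of degree less than $d$. As $|u|^\ell\le e^{-1/2}$ and $|1-u|\lesssim1/\ell$, we have $|\Pi(u)|\gtrsim\ell^{\alpha+1}$. On $\TT$ we have $|\Pi(w)|\lesssim|w-r|^{-\alpha-1}$. Split
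\[
\frac1{w-u}=\frac{\Pi(w)}{\Pi(u)(w-u)}-q(w),\qquad q(w)=\frac{\Pi(w)/\Pi(u)-1}{w-u}.
\]
By \eqref{eq:repro}, $L(\sigma\,\partial_u^jG(u,w)\,q)=q^{(j)}(u)=O(\ell^{j+1})$.

For the other term, note that the $a_k$ with $k\notin[0,M]$ are centered and independent of $G$. Under the expectation we may therefore replace $L(\varphi)$ by the mean over $\TT$ of $\varphi(w)\sum_{k=0}^Ma_kw^{-k}$. This sum has $L^3$ norm $O(\sqrt d)$. Using H\"older's inequality, \eqref{eq:Gj}, $|w-u|\gtrsim|w-r|$ and $\ell|w-r|\ge1$, we find
\begin{equation}\label{eq:Cj}
\Big|\E L\Big(\frac{\sigma\,\partial_u^jG(u,w)}{w-u}\Big)\Big|\lesssim\ell^{j+1}+\ell^{\,j}\,\Upsilon\int_\TT\frac{|dw|}{\ell|w-r|^2}\lesssim\ell^{\,j}\,\Upsilon .
\end{equation}

The operators sending a polynomial $f$ to $f'$, to $(f-f(u))/(w-u)$ and to $(f'-f'(u))/(w-u)$ lower the degree, so their traces vanish. Also, $K'(w)$ is twice the derivative of $G$ in its first variable at $(w,w)$. Hence \eqref{eq:repro} yields $L(\sigma K')=0$ and
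\[
L\Big(\frac{\sigma K}{w-u}\Big)=L\Big(\frac{\sigma\,G(u,w)}{w-u}\Big),\qquad
L\Big(\frac{\sigma K'}{w-u}\Big)=2L\Big(\frac{\sigma\,\partial_uG(u,w)}{w-u}\Big).
\]
Since $w\gamma=1+r\gamma$, the bounds for $J$ and $I$ follow from \eqref{eq:Cj} at $u=r$. Finally, $u\mapsto\mathcal X(1/(w-u))$ is holomorphic and $O(\Upsilon)$ on our disc. Cauchy's estimate gives $|\mathcal X(\gamma^2)|\lesssim\ell\,\Upsilon$, and $w\gamma^2=\gamma+r\gamma^2$. \prend

We turn to the identity. Write $p=\sigma K=\sum_{k=0}^Mp_kw^k$, so that $p_k=\partial\log D_d[\sigma]/\partial a_k$. For an anti-Hermitian matrix $T$, the vector $e^{tT}a$ has the law of $a$. Differentiating $\E\log|D_d[\sigma]|$ along this flow gives
\[
\re\sum_{j,k=0}^MT_{kj}\,\E[a_jp_k]=0 .
\]
Hence the matrix $(\E[a_jp_k])_{j,k=0}^M$ is Hermitian. It is also real, and so symmetric. Therefore $\E L(Tp)=\E L(T^tp)$ for the operators $T$ used below, where the transpose refers to the basis $\{w^k\}_{k\in\mathbb Z}$.

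The operator $w\partial_w$ is symmetric. The transpose of multiplication by $\varphi$ is multiplication by $\varphi^*(w)=\varphi(1/w)$. Thus
\begin{equation}\label{eq:ward}
\mathcal X(\varphi)=\mathcal X(\varphi^*),\qquad\E L(\gamma\,wp')=\E L\big(w(\gamma^*p)'\big).
\end{equation}

We use one more symmetry. The sequence $L(\sigma w^j)$, $j\in\mathbb Z$, is a stationary circular Gaussian sequence with real covariance. Its law is therefore unchanged by the reversal $j\mapsto2d-2-j$. Reversal turns $K(w)$ into $w^{2d-2}K(1/w)$, and it turns $L(\sigma\gamma\,wK')$ into $L\big(\sigma\gamma^*\,[(2d-2)K-wK']\big)$. Consequently
\begin{equation}\label{eq:rev}
\E L(\sigma\gamma^*wK')=(2d-2)J-I .
\end{equation}

Insert $wp'=\sigma wK'+\alpha w\gamma\,p$ in the second identity of \eqref{eq:ward}. We have $(w(\gamma^*)')^*=w\gamma^2$ and $(w\gamma\gamma^*)^*=\gamma/(1-rw)$. With \eqref{eq:rev} and the first identity of \eqref{eq:ward}, we obtain
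\[
I+\alpha\mathcal X(w\gamma^2)=(2d-2)J-I+\mathcal X(w\gamma^2)+\alpha\mathcal X\Big(\frac\gamma{1-rw}\Big).
\]
Since $\gamma/(1-rw)=(\gamma+r+r^2\gamma^*)/(1-r^2)$, this reads
\[
(2d-2)J=2I+(\alpha-1)\mathcal X(w\gamma^2)-\alpha\,\frac{rd+(1+r^2)J}{1-r^2}.
\]
By Claim \ref{cl:rough}, the right-hand side is $-\alpha rd/(1-r^2)+O(\ell\,\Upsilon)$. In view of \eqref{eq:psiJ} this proves \eqref{eq:psi-der}. Integration gives \eqref{eq:psi}, because $D_d[w^\alpha]$ has the law of $D_d[1]$. \prend

\subsection{A reference solution}\label{S:reference}

For an entire function $\cG(\zeta,\zeta')$, an integer $k\ge1$ and $x>0$, we collect its normalized Taylor coefficients at $(-x,-x)$ in the matrix
\[
[\cG]_{k,x}=\Big(\frac{x^{i+j+1}}{i!\,j!}\,\partial_\zeta^i\partial_{\zeta'}^j\cG(-x,-x)\Big)_{0\le i,j<k}.
\]

\begin{proposition}\label{prop:ref}
There are random solutions $s_0=(P_0,Q_0,R_0)$ and $s_1=(P_1,Q_1,R_1)$ for $A$, with $s_0\wedge s_1\equiv1$, which have the following properties.
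\begin{enumerate}
\item[\rm(i)] The joint law of $A$, the line $\CC s_0$ and the plane $\CC s_0+\CC s_1$ is invariant under all $\tau_y$.
\item[\rm(ii)] There is a random $\cN\ge1$ with $\E\log\cN<\infty$ such that
\[
\|s_0(\zeta)\|+\|s_1(\zeta)\|\le\cN(1+|\zeta|)^3e^{(\re\zeta)^+},\qquad\zeta\in\CC .
\]
\item[\rm(iii)] The kernel
\[
\cG(\zeta,\zeta')=\frac{Q_1(\zeta)Q_0(\zeta')-Q_0(\zeta)Q_1(\zeta')}{\zeta-\zeta'}
\]
satisfies $\E\log|\cG(0,0)|>-\infty$. For every $k$ and all $x\ge x_k$, we have $\E\log|\det[\cG]_{k,x}|\ge-C_k$.
\item[\rm(iv)] Almost surely $h_-(Q_0)=0$ and $h_+(Q_0)=1$. The radial law $\mup$ of the zeros of $Q_0$ is a symmetric probability measure which satisfies \eqref{eq:tail}.
\end{enumerate}
\end{proposition}

Since $M_r((\re\zeta)^+)=r/\pi$, properties (i) and (ii) show that $s_0$ is admissible. No stationarity is asserted for the line $\CC s_1$.

\medskip
\noindent{\it Proof.} We use Section \ref{S:hankel} with $d=n$ and $\sigma=1$.

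\smallskip
\noindent{\bf Step 1: The finite problem.} Let $S(z)=\sum_{k<2n}a_{2n-1-k}z^k$. If $\deg Q\le n$ and $0\le j<n$, the coefficient of $z^{2n-1-j}$ in $QS$ is $L(Qw^j)$. The polynomials $Q$ for which this vanishes for all $j\le n-2$ form a space of dimension two. For them,
\[
QS=P+z^{2n}R,\qquad\deg P\le n,\qquad R(z)=L\Big(\frac{Q(w)-Q(z)}{w-z}\Big).
\]
Let $V_n$ be the plane of the rescaled triples
\[
\big(n^{-1/2}P,\;Q,\;n^{-1/2}R\big)(e^{\zeta/n}).
\]
They satisfy \eqref{eq:sol} with $A$ replaced by $A_n(\zeta)=n^{-1/2}S(e^{\zeta/n})$, and $A_n\to A$ in law. Wronskians of elements of $V_n$ are constants, since $P\tilde Q-\tilde PQ$ has degree at most $2n$ and is divisible by $z^{2n}$.

By \eqref{eq:repro}, for every $u$ the polynomial $Q(z)=\sqrt n\,(z-u)G(z,u)$ belongs to our space, and it has $Q(u)=0$ and $R(u)=\sqrt n$. For $u=e^{\zeta'/n}$, let $\mathbf e_{\zeta'}\in V_n$ be its rescaled triple. Evaluating the Wronskian at $\zeta'$ shows that
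\begin{equation}\label{eq:eval}
s\wedge\mathbf e_{\zeta'}=\text{the second component of }s(\zeta'),\qquad s\in V_n .
\end{equation}
Set $\cG_n(\zeta,\zeta')=n^{-1/2}G(e^{\zeta/n},e^{\zeta'/n})$, and let $\mathbf e=\mathbf e_0$ and $\dot{\mathbf e}=\partial_{\zeta'}\mathbf e_{\zeta'}|_{\zeta'=0}$. By \eqref{eq:eval}, $\mathbf e\wedge\dot{\mathbf e}=\cG_n(0,0)$, which is a.s.\ nonzero. Therefore
\begin{equation}\label{eq:expand}
s=\frac{(s\wedge\dot{\mathbf e})\,\mathbf e-(s\wedge\mathbf e)\,\dot{\mathbf e}}{\cG_n(0,0)},\qquad s\in V_n .
\end{equation}
In particular, the last two components of $s(\zeta)$, at any fixed $\zeta$, are coordinates on $V_n$.

Our space also contains the monic polynomial $\pi_n$ of degree $n$ with $L(\pi_nw^j)=0$ for all $j<n$. This is the $[n-1,n]$-Pad\'e denominator of $S$. By Heine's formula,
\begin{equation}\label{eq:heine}
\pi_n(z)=(-1)^nD_n[w-z]/D_n[1].
\end{equation}
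Let $s_{0,n}\in V_n$ be the multiple of its triple whose last two components at $0$ form a unit vector $(\beta_1,\beta_2)$, with the free phase chosen uniformly and independently. Let $s_{1,n}\in V_n$ have last two components $(-\bar\beta_2,\bar\beta_1)$ at $0$. Then $s_{0,n}\wedge s_{1,n}=1$. If $Q_{0,n},Q_{1,n}$ are the second components, expanding $\mathbf e_{\zeta'}$ in this basis by \eqref{eq:eval} gives
\begin{equation}\label{eq:CD}
n(e^{\zeta/n}-e^{\zeta'/n})\,\cG_n(\zeta,\zeta')=Q_{1,n}(\zeta)Q_{0,n}(\zeta')-Q_{0,n}(\zeta)Q_{1,n}(\zeta').
\end{equation}

\smallskip
\noindent{\bf Step 2: Growth.} We claim that
\begin{equation}\label{eq:growth}
\|\mathbf e(\zeta)\|+\|\dot{\mathbf e}(\zeta)\|\le W_n(1+|\zeta|)^3e^{(\re\zeta)^+}\quad\text{for }|\zeta|\le n,\qquad\E W_n\le C .
\end{equation}
By Cauchy's formula it suffices to prove such a bound for each $\mathbf e_{\zeta'}$ with $|\zeta'|=1$. Let $P,Q,R$ be the corresponding polynomials. Lemma \ref{lem:wegner} gives $\|Q(w)\|_{3/2}\lesssim1+n|w-1|$ on $\TT$. By H\"older's inequality, the variable
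\[
W=n\int_\TT\frac{|Q|\,(1+n^{-1/2}|S|)}{(1+n|w-1|)^3}\,|dw|
\]
has $\E W\le C$.

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and supported in $(-1,2)$. The kernel $\mathcal V(w)=\sum_k\chi(k/n)w^k$ satisfies $|\mathcal V(w)|\lesssim n(1+n|w-1|)^{-3}$. Comparing Fourier coefficients on $\TT$, we see that
\[
Q=Q*\mathcal V,\qquad P=(QS)*\mathcal V,\qquad w^{2n}R=(QS)*(w^{2n}\mathcal V).
\]
Hence each of the polynomials $f=n^{-1/2}P,\ Q,\ n^{-1/2}R$ satisfies $|f(w)|\lesssim W(1+n|w-1|)^3$ on $\TT$. In the closed unit disc, $|1+n(1-z)|$ is comparable to $1+n|1-z|$. We divide $f(z)$ and $z^nf(1/z)$ by $(1+n(1-z))^3$ and apply the maximum principle. This gives
\[
|f(z)|\lesssim W(1+n|z-1|)^3\max\{1,|z|^n\},\qquad z\in\CC,
\]
and \eqref{eq:growth} follows.

\smallskip
\noindent{\bf Step 3: Determinants.} Let $\Lambda(n)=\E\log|D_n[1]|$. The inequalities of Hadamard and Jensen give $\Lambda(n)\le\frac n2\log n$. So the sequence $\Lambda(n)-\frac12\log n!-n$ tends to $-\infty$, and for infinitely many $n$ it is smaller than all its earlier values. We keep only these $n$. For them and for each fixed $k$,
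\begin{equation}\label{eq:sub}
\Lambda(n)-\Lambda(n-k)\le\frac k2\log n+k .
\end{equation}

The Taylor coefficients of $G$ at $(r,r)$ form the inverse of the matrix $\big(L((w-r)^{i+j})\big)_{i,j<n}$, whose determinant is $D_n[1]$. By Jacobi's identity for complementary minors, the leading $k\times k$ minor of this inverse is $D_{n-k}[(w-r)^{2k}]/D_n[1]$. The substitution $z=e^{\zeta/n}$ acts triangularly on Taylor coefficients. With $r=e^{-x/n}$ we therefore have
\[
\det[\cG_n]_{k,x}=x^{k^2}\,n^{-k/2}\Big(\frac rn\Big)^{k(k-1)}\,\frac{D_{n-k}[(w-r)^{2k}]}{D_n[1]}.
\]
Fix $x\ge x_k:=4(2k+1)$ and let $n$ be large. By \eqref{eq:psi} with $\alpha=2k$ and by \eqref{eq:sub}, the expected logarithm of the modulus of the last quotient is at least $k^2\log(n/x)-\frac k2\log n-C_k$. All powers of $n$ and $x$ cancel, and we get
\begin{equation}\label{eq:det-n}
\E\log|\det[\cG_n]_{k,x}|\ge-C_k .
\end{equation}

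For $k=1$ this says that $\E\log|\cG_n(-x,-x)|\ge-\log x-C$. The law of $|K(z)|$ depends only on $|z|$, so $\E\log|K(z)|$ increases with $|z|$ by subharmonicity. By reversal, $K(z)$ has the law of $z^{2n-2}K(1/z)$. Hence also
\begin{equation}\label{eq:diag-n}
\E\log|\cG_n(0,0)|\ge-C,\qquad\E\log|\cG_n(x,x)|\ge2x-\log x-C .
\end{equation}

\smallskip
\noindent{\bf Step 4: The limit.} By Lemma \ref{lem:wegner}, $\E|\cG_n|$ is bounded on compact subsets of $\CC^2$, uniformly in $n$. By \eqref{eq:expand}, the triples $s_{0,n},s_{1,n}$ obey the bound in \eqref{eq:growth} with the constant $CW_n^2/|\cG_n(0,0)|$. By \eqref{eq:diag-n}, the $\log^+$ of this constant has bounded expectation. Montel's theorem now shows that $(A_n,s_{0,n},s_{1,n})$ is tight. Let $(A,s_0,s_1)$ be a subsequential limit in law.

Equation \eqref{eq:sol} and the value of the Wronskian pass to the limit, and (ii) follows from Fatou's lemma. The rotation $S(z)\mapsto S(e^{iy/n}z)$ preserves the law of $S$. Hence the law of $(A_n,s_{0,n},s_{1,n})$ is invariant under $\tau_y$ followed by renormalization of the basis at $0$. This operation is continuous, which gives (i).

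By \eqref{eq:CD}, the kernels $\cG_n$ converge to $\cG$ along with the triples. The positive parts of the logarithms in \eqref{eq:det-n} and \eqref{eq:diag-n} are uniformly integrable. By Fatou's lemma these lower bounds hold for $\cG$ too. This proves (iii), and in particular $Q_0\not\equiv0$.

\smallskip
\noindent{\bf Step 5: The zeros of $Q_0$.} Write $h_\pm=h_\pm(Q_0)$. By (ii), $0\le h_-\le h_+\le1$. On the diagonal $\cG=Q_1'Q_0-Q_0'Q_1$, so Fact \ref{f:cart} gives, for $x\ge2$,
\[
|\cG(-x,-x)|\lesssim\cN^2x^6e^{-h_-x},\qquad|\cG(x,x)|\lesssim\cN^2x^6e^{(1+h_+)x}.
\]
Take expected logarithms, compare with the lower bounds just proved, and let $x\to\infty$. We get $\E h_-=0$ and $\E h_+=1$, so $h_-=0$ and $h_+=1$ a.s. Thus $Q_0$ has $(1+o(1))r/\pi$ zeros in $|\zeta|\le r$. The expected number of its zeros in the strip $|\im\zeta|\le r$ is $\mup(\RR)\,r/\pi$, and so $\mup(\RR)\ge1$.

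The radial law $\mu_n$ of the zeros of $Q_{0,n}$ is the mean of $\frac1n\sum\delta_{n\log|\lambda|}$, where $\lambda$ runs over the zeros of $\pi_n$. It is a probability measure, and it is symmetric by reversal. By Hurwitz's theorem and Fatou's lemma, Fact \ref{f:mass} applies. So $\mup$ is a symmetric probability measure and $\mu_n\to\mup$.

Let $\psi$ be as in Lemma \ref{lem:loop}, with $\alpha=1$ and $d=n$. By \eqref{eq:heine}, rotation invariance and Jensen's formula, the expected number of zeros of $\pi_n$ in $|z|<r$ is $r\psi'(r)$ for a.e.\ $r$. Put $r=e^{-x/n}$ in \eqref{eq:psi-der}, divide by $n$ and let $n\to\infty$. We obtain
\[
\mup\big((-\infty,-x)\big)=\frac1{4x}+O(x^{-5/4})
\]
for a.e.\ large $x$, and then for all large $x$ by monotonicity. \prend

\subsection{Uniqueness}\label{S:unique}

Let $s$ be an admissible solution, defined on the same space as $s_0,s_1$. We say that $s$ is {\it jointly stationary} with them if the invariance in Proposition \ref{prop:ref}(i) still holds when $\langle s\rangle$ is added to the list. By Section \ref{S:prob}, this can always be arranged by making $s$ and $(s_0,s_1)$ conditionally independent given $A$. Growth alone leaves only two possibilities for such an $s$.

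\begin{lemma}\label{lem:affine}
Let $s$ be admissible and jointly stationary with $s_0,s_1$. Then a.s.\ $\rho(s)=1$, and $s$ is equivalent either to $s_0$ or to $s_1+gs_0$, where $g$ is a polynomial of degree at most one.
\end{lemma}

\noindent{\it Proof.} Since $s_0\wedge s_1=1$, we have $s=c_0s_0+c_1s_1$ with the entire coefficients $c_0=s\wedge s_1$ and $c_1=s_0\wedge s$. By \eqref{eq:wr-bound} and Proposition \ref{prop:ref}(ii),
\[
\|(c_0,c_1)\|\le\|s\|\,\cN(1+|\zeta|)^3e^{-(\re\zeta)^+}.
\]
Therefore
\[
M_r\big(\log\|(c_0,c_1)\|\big)\le(\rho(s)-1+o(1))\,r/\pi .
\]
The left-hand side is finite and nondecreasing in $r$, so $\rho(s)\ge1$. As $\E\rho(s)\le1$, we conclude that $\rho(s)=1$ a.s. The left-hand side is then $o(r)$.

On the invariant event $\{c_1\not\equiv0\}$, the zeros of $c_1$ form a stationary set with $o(r)$ points in $|\zeta|\le r$. By Fact \ref{f:empty} there are none. On the event $\{c_1\equiv0\}$ the same argument applies to $c_0$, and so $s$ is equivalent to $s_0$.

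If $c_1$ is zero-free, then $s$ is equivalent to $s_1+gs_0$ with $g=c_0/c_1$ entire. We have
\[
M_r(\log^+|g|)\le M_r\big(\log\|(c_0,c_1)\|\big)-\log|c_1(0)|=o(r),
\]
so $g'$ is of minimal exponential type. The class $\langle s\rangle$, the line $\CC s_0$ and the plane $\CC s_0+\CC s_1$ determine $g$ up to a change $g\mapsto\beta g+\beta'$ with constants $\beta\ne0$ and $\beta'$. Hence, on the event $\{g'\not\equiv0\}$, the zeros of $g'$ form a stationary set. By Fact \ref{f:empty} it is empty. In either case $g'$ is constant. \prend

The next proposition is the heart of the argument. By \eqref{eq:tail}, the zeros of $Q_0$ in the left half-plane make it small near $-x$ by a power of $x$. A second stationary solution would transfer this smallness to $\cG$, up to a term of rank one. The lower bounds for the determinants do not allow that.

\begin{proposition}\label{prop:no-second}
There is no admissible solution which is jointly stationary with $s_0,s_1$ and a.s.\ not equivalent to $s_0$.
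\end{proposition}

\noindent{\it Proof.} Suppose that $s$ is such a solution. By Lemma \ref{lem:affine}, it is equivalent to
\[
s_2=(P_2,Q_2,R_2)=s_1+gs_0,\qquad\deg g\le1 .
\]
Put $U_j=\log\|s_j\|$ for $j=0,2$. Since $s_0\wedge s_2=1$, we have $U_0+U_2\ge0$. With Proposition \ref{prop:ref}(ii), this gives an a.s.\ finite $K_0\geq0$ such that
\begin{equation}\label{eq:Uj}
|U_j(\zeta)|\le K_0+4\log(1+|\zeta|),\qquad\re\zeta\le0,\quad j=0,2 .
\end{equation}
We do not assume that $K_0$ is integrable. By Fact \ref{f:poisson}, $U_j\le H_j:=\mathsf P[U_j]$. Set $Y_x=H_0(-x)+H_2(-x)\ge0$.

\begin{claim}\label{cl:Y}
As $x\to\infty$, $Y_x/\log x\to0$ in probability.
\end{claim}

\noindent{\it Proof of Claim \ref{cl:Y}.} The function
\[
f=U_0+U_2=\log\frac{\|s_0\|\,\|s\|}{|s_0\wedge s|}
\]
depends only on the classes of $s_0$ and $s$. Its restriction to the imaginary axis is therefore a finite, nonnegative, stationary process. Split $f=\min\{f,9\log x\}+(f-9\log x)^+$. The Poisson integral of the first term at $-x$ has expectation $\E\min\{f(0),9\log x\}=o(\log x)$. By \eqref{eq:Uj}, that of the second term is at most
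\[
\frac1\pi\int_\RR\frac{\big(2K_0+8\log(1+|t|)-\log x\big)^+}{1+t^2}\,dt,
\]
which tends to $0$ a.s. \prend

Next we use the zeros of $Q_0$. Let $\lambda$ run over those with $-x\le\re\lambda<0$ and $|\im\lambda|\le x$, and set
\[
Z_x=\frac1{9x}\sum_\lambda|\re\lambda| .
\]
By \eqref{eq:tail} and the symmetry of $\mup$,
\begin{equation}\label{eq:EZ}
\E Z_x=\frac1{9\pi}\int_{[-x,0)}|t|\,\mup(dt)=(c_*+o(1))\log x,\qquad c_*=\frac1{36\pi}.
\end{equation}
For such $\lambda$ and for $|\zeta+x|\le x/2$ we have $|\zeta+\bar\lambda|\le3x$, and hence
\[
\Big|\frac{\zeta-\lambda}{\zeta+\bar\lambda}\Big|^2=1-\frac{4\re\zeta\,\re\lambda}{|\zeta+\bar\lambda|^2}\le\exp\Big(-\frac{2|\re\lambda|}{9x}\Big).
\]
We divide $Q_0$ by the finite product of these Blaschke factors and apply Fact \ref{f:poisson}. This gives
\begin{equation}\label{eq:Q0}
|Q_0(\zeta)|\le\exp\big(-Z_x+H_0(\zeta)\big),\qquad|\zeta+x|\le x/2 .
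\end{equation}

Now compare $\cG$ with the kernel
\begin{equation}\label{eq:rank1}
\tilde\cG(\zeta,\zeta')=\frac{Q_2(\zeta)Q_0(\zeta')-Q_0(\zeta)Q_2(\zeta')}{\zeta-\zeta'}=\cG(\zeta,\zeta')+g'\,Q_0(\zeta)Q_0(\zeta').
\end{equation}
Fix $0<\varepsilon\le1/4$ and let $x\ge2$. For $|\zeta+x|\le2\varepsilon x$, the Poisson kernels at $\zeta$ and at $-x$ have ratio $1+O(\varepsilon)$. So \eqref{eq:Uj} implies
\[
|H_j(\zeta)-H_j(-x)|\lesssim\varepsilon(K_0+\log x).
\]
On the same disc, Proposition \ref{prop:ref}(ii) bounds both $H_0$ and $\log|Q_1|$ by $\log\cN+C\log x$. Combining these facts with \eqref{eq:Q0} and $|Q_2|\le e^{H_2}$, we find that on the torus $|\zeta+x|=\varepsilon x$, $|\zeta'+x|=2\varepsilon x$,
\[
x|\tilde\cG|\le\frac2\varepsilon\,e^{-Z_x+\mathsf a_x},\qquad x|\cG|\le\frac2\varepsilon\,e^{-Z_x+\mathsf b_x}.
\]
Here, with a universal constant $C_1$,
\[
\mathsf a_x=Y_x+C_1\varepsilon(K_0+\log x),\qquad\mathsf b_x=2\log\cN+C_1\log x .
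\]

By Cauchy's estimates, the operator norms of $[\tilde\cG]_{k,x}$ and $[\cG]_{k,x}$ are at most $C_{k,\varepsilon}e^{-Z_x+\mathsf a_x}$ and $C_{k,\varepsilon}e^{-Z_x+\mathsf b_x}$, respectively. Since $g'$ is a constant, \eqref{eq:rank1} shows that the two matrices differ by a matrix of rank at most one. Thus all singular values of $[\cG]_{k,x}$ except the largest obey both bounds, and
\[
\log|\det[\cG]_{k,x}|\le C_{k,\varepsilon}-kZ_x+\mathsf b_x+(k-1)\min\{\mathsf a_x,\mathsf b_x\}.
\]

By Claim \ref{cl:Y}, $\mathsf a_x/\log x\to C_1\varepsilon$ in probability. The variables $\mathsf b_x/\log x$ are dominated by an integrable variable. Hence
\[
\limsup_{x\to\infty}\frac{\E\min\{\mathsf a_x,\mathsf b_x\}}{\log x}\le C_1\varepsilon .
\]
Take expectations in the bound for the determinant, divide by $\log x$ and let $x\to\infty$. By Proposition \ref{prop:ref}(iii) and \eqref{eq:EZ},
\[
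0\le-kc_*+C_1+(k-1)C_1\varepsilon .
\]
This fails when $C_1\varepsilon\le c_*/2$ and $k>2C_1/c_*$. \prend

\noindent{\it Proof of Theorem \ref{thm:unique}.} The solution $s_0$ is admissible. Let $s$ be any admissible solution, taken conditionally independent of $(s_0,s_1)$ given $A$. The conditional probability $\mathbb P(\langle s\rangle\ne\langle s_0\rangle\mid A)$ is an invariant function of $A$, hence a constant. Suppose that it is positive.

Take infinitely many copies of $s$ and of $s_0$ which, given $A$, are independent of each other and of $(s_0,s_1)$. Almost surely two of the copies are inequivalent, so one of them is inequivalent to $s_0$. Select the first such copy in a fixed enumeration. Its index is invariant under shifts, and all copies have $\rho=1$ by Lemma \ref{lem:affine}. The selected solution is therefore admissible and jointly stationary with $s_0,s_1$. This contradicts Proposition \ref{prop:no-second}.

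Hence $\langle s\rangle=\langle s_0\rangle$ a.s. The two classes are conditionally independent given $A$, so both are a.s.\ equal to one measurable function $\langle s_A\rangle$ of $A$. It does not depend on $s$, as it is determined by the law of $(A,s_0)$.

It remains to verify the listed properties for $s_0$. Those of $\mup$ are in Proposition \ref{prop:ref}(iv). By \eqref{eq:wr},
\begin{equation}\label{eq:PQ}
P_0Q_1-P_1Q_0=e^{2\zeta},
\end{equation}
so $P_0$ and $Q_0$ have no common zeros. We have $P_0=Q_0A-e^{2\zeta}R_0$, where $h_-(Q_0A)=0$ and the last term decays exponentially on the negative axis. So $P_0\not\equiv0$ and $h_-(P_0)=0$. By Fact \ref{f:cart}, $h_+(P_0)$ is then determined by the density of the zeros of $P_0$. It is thus an invariant function of $A$, and equals a constant $h\le1$.

Suppose that $h<1$. Let $N_x$ be the number of zeros of $Q_0$ with $x<\re\lambda\le2x$ and $|\im\lambda|\le x$. By \eqref{eq:tail}, $\E N_x\to1/(8\pi)$. Consider the integrable variable
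\[
W=\log\cN+\log^+\frac1{|\cG(0,0)|}.
\]
If $N_x>0$, then \eqref{eq:PQ} at one of these zeros and Fact \ref{f:cart} give $e^{(1-h)x}\lesssim\cN^2x^6$. For large $x$ this forces $W\ge(1-h)x/3$. On the other hand, $\max_{|\zeta|\le1}|Q_0|\gtrsim|\cG(0,0)|/\cN$, so Jensen's formula gives $N_x\lesssim x+W$. Therefore
\[
\E N_x\lesssim\E\big[(x+W)\mathbf 1_{\{W\ge(1-h)x/3\}}\big]\to0,
\]
a contradiction.

Thus $h=1$, and $\muz(\RR)\ge1$ as in Step 5 of the proof of Proposition \ref{prop:ref}. The reverse inequality follows as it did there, because $P_0$ is a limit of rescaled polynomials of degree at most $n$. \prend

\subsection{Convergence of the approximants}\label{S:conv}

We now show that every local limit of Pad\'e approximants is admissible. Apart from the convergence of $A_n^\theta$, this uses only the degrees of the polynomials.

\medskip
\noindent{\it Proof of Theorem \ref{thm:transfer}.} Take any $P,Q$ satisfying \eqref{eq:pade} with $m=m_n$. Then $QS_n=P+z^NR$ with $\deg R<n$. Set $\mathbf s=(n^{-1/2}P,Q,n^{-1/2}R)$. Up to an additive constant, $\log\|\mathbf s\|$ is the average of $\log|\langle\mathbf s,\eta\rangle|$ over the unit vectors $\eta\in\CC^3$. Its Riesz measure $\nu$ therefore has mass at most $\max\{m_n,n\}=(1+o(1))n$, and
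\begin{equation}\label{eq:pot}
\log\frac{\|\mathbf s(z)\|}{\|\mathbf s(w)\|}=\int\log\Big|1+\frac{z-w}{w-\lambda}\Big|\,d\nu(\lambda).
\end{equation}
For $w=e^{i\theta}$ with $\mathbf s(w)\ne0$ and for $z=we^{\zeta/n}$, define
\[
s_n^\theta(\zeta)=\frac{e^{-\beta(w)(z-w)}}{\|\mathbf s(w)\|}\Big(\frac{P(z)}{\sqrt n},\;Q(z),\;\frac{w^NR(z)}{\sqrt n}\Big),\qquad
\beta(w)=\int_{|\lambda-w|>1/n}\frac{d\nu(\lambda)}{w-\lambda}.
\]
This triple has norm one at $\zeta=0$. It satisfies \eqref{eq:sol} with $A_n^\theta$ in place of $A$ and $e^{N\zeta/n}$ in place of $e^{2\zeta}$.

\smallskip
\noindent{\bf Step 1: Tightness.} In \eqref{eq:pot}, use $\log|1+u|\le\re u+|u|^2/2$ when $|\lambda-w|>1/n$. For the other $\lambda$, the integrand is at most $\log(1+n|z-w|)-\log(n|w-\lambda|)$. Thus, for $|\zeta|\le n$,
\[
\log\|s_n^\theta(\zeta)\|\lesssim(1+|\zeta|^2)\,\Xi(\theta),\qquad\Xi(\theta)=\int\mathsf k(n|w-\lambda|)\,d\nu(\lambda),
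\]
where $\mathsf k(t)=1-\log t$ for $t\le1$ and $\mathsf k(t)=t^{-2}$ for $t>1$. For every $\lambda\in\CC$ we have $\int_\TT\mathsf k(n|w-\lambda|)\,|dw|\lesssim1/n$. Hence $\Xi$ has bounded mean, and $s_n^\theta$ is tight when $\theta$ is uniform.

Let $(\theta,\kappa A,s)$ be a subsequential limit in law of $(\theta,A_n^\theta,s_n^\theta)$, and write $s=(P_*,Q_*,R_*)$. By the ergodic theorem, $2\kappa^2$ is the mean value of $|\kappa A|^2$ along the imaginary axis. So $\kappa$ is a shift-invariant function of $\kappa A$. Since $\|s(0)\|=1$, the triple
\[
\hat s=(P_*/\kappa,\;Q_*,\;R_*/\kappa)
\]
is a solution for $A$.

\smallskip
\noindent{\bf Step 2: Admissibility.} Fix $y\in\RR$. The angle $\theta+y/n$ is uniform, and $A_n^{\theta+y/n}=\tau_yA_n^\theta$. Up to a zero-free factor, $s_n^{\theta+y/n}$ is $s_n^\theta(\cdot+iy)$ with the last component multiplied by $e^{iNy/n}$. Pass to a further subsequence along which these two triples converge jointly. Their limits are nonzero and proportional, and the logarithms of their norms have the same Riesz measure. So the limits are equivalent.

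It follows that the law of $(\theta,\kappa,A,\langle\hat s\rangle)$ is invariant under $\tau_y$, acting trivially on $\theta$ and $\kappa$. By Fact \ref{f:indep}, $A$ is independent of $(\theta,\kappa)$.

The Riesz measure of $\log\|s_n^\theta\|$ is the pullback of $\nu$ under $\zeta\mapsto we^{\zeta/n}$. Its expected mass in the strip $|\im\zeta|<r$ is at most $(1+o(1))r/\pi$. By Fatou's lemma, the Riesz measure $\nu_s$ of $\log\|s\|$ has expected mass at most $r/\pi$ there. As $\nu_s$ is stationary, the ergodic theorem gives
\[
\nu_s\{|\im\zeta|<r\}=(\rho'+o(1))\,r/\pi\quad\text{a.s.},\qquad\E\rho'\le1 .
\]
By Jensen's formula $\rho(\hat s)=\rho(s)\le\rho'$. So $\hat s$ is admissible.

\smallskip
\noindent{\bf Step 3: Conclusion.} By Theorem \ref{thm:unique}, $\hat s$ is equivalent to $s_A$. Thus $P_*$ and $Q_*$ have no common zeros, and $P_*/Q_*=\kappa\Phi$. The quotient of the first two components of $s_n^\theta$ is
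\[
\Phi_n^\theta(\zeta)=n^{-1/2}\mathfrak P_n(e^{i\theta+\zeta/n}).
\]
Hence $\Phi_n^\theta\to\kappa\Phi$ in law, jointly with $\theta$. The limit is the same for all subsequences, which proves the first assertion. By Hurwitz's theorem, the poles and zeros of $\Phi_n^\theta$ converge locally, with multiplicities, to those of $\Phi$.

Let $\varphi\ge0$ on $\TT\times\RR$ and $\chi\ge0$ on $\RR$ be continuous with compact support, and let $\int\chi=2\pi$. Then
\[
\frac1n\sum_{\lambda\in\mathcal P_n}\varphi(\arg\lambda,n\log|\lambda|)=\int_0^{2\pi}\sum_{\zeta\text{ pole of }\Phi_n^\theta}\varphi\Big(\theta+\frac{\im\zeta}n,\,\re\zeta\Big)\chi(\im\zeta)\,\frac{d\theta}{2\pi}.
\]
By Fatou's lemma and the independence of $\theta$ and $A$, the lower limit of this quantity is at least $\int\varphi\,\frac{d\theta}{2\pi}\,d\mup$. There are at most $n$ poles and $\mup(\RR)=1$. So Fact \ref{f:mass} gives the first limit in \eqref{eq:limits}. The second limit is obtained in the same way.

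For the third, define
\[
\mud=\E\sum_{\zeta\text{ pole of }\Phi}\chi(\im\zeta)\,\delta_{\dist(\zeta,\,\Phi^{-1}(0))}.
\]
Since $\Phi$ has zeros and $\mup(\RR)=1$, this is a probability measure on $(0,\infty)$. When a pole of $\Phi_n^\theta$ tends to a pole $\zeta$ of $\Phi$, the corresponding value of $n\dist(\lambda,\mathcal Z_n)$ tends to $\dist(\zeta,\Phi^{-1}(0))$. Fatou's lemma and Fact \ref{f:mass} apply once more. \prend

\section{Further questions and remarks}\label{S:further}

The logarithm proposed in \cite{BP} does appear if the spread of the poles is measured by their {\it mean} distance from the circle. Consider the $[n-1,n]$-approximant for complex Gaussian coefficients, and let $\psi$ be as in Lemma \ref{lem:loop} with $\alpha=1$ and $d=n$. Jensen's formula, reversal, \eqref{eq:psi} and the bound $0\le r\psi'(r)\le n$ give
\[
\E\,\frac1n\sum_{\lambda\in\mathcal P_n}\big|\log|\lambda|\big|=\frac2n\big(\psi(1)-\psi(0)\big)=\frac{\log n}{2n}+O\Big(\frac1n\Big).
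\]
The logarithm comes from the tails. Every fixed quantile is $O(1/n)$ by Theorem \ref{thm:main}.

For the poles, the condition $m_n/n\to1$ can be relaxed. When $m\ge n-1$, the $[m,n]$-approximant of $F$ has the same poles as the $[n-1,n]$-approximant of $\sum_kX_{k+m-n+1}z^k$. So for i.i.d.\ coefficients with finite positive variance, the first limit in \eqref{eq:limits} holds in probability along every sequence $m_n\ge n-1$.

We have not found a formula for $\mup$. Its tails are those of the Cauchy law with scale $\pi/4$, and they are half as heavy as the tails of the radial law for Kac polynomials of degree $n$ in \cite{SV,IZ}. Whether $\mup$ is exactly this Cauchy law is the part of the picture in \cite{BP} that remains open for finite variance. Our argument also gives no rate of convergence.

Finally, Bessis and Perotti report universality for noise of infinite variance as well. For stable coefficients the local limit of $S_n$ should no longer be Gaussian, and our construction of a reference solution does not apply. It would be interesting to know whether the analogue of Theorem \ref{thm:unique} holds there, and whether the radial law depends on the index of stability.

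\begin{thebibliography}{BLM13}

\bibitem[AM93]{AM} M.~Aizenman and S.~Molchanov. Localization at large disorder and at extreme energies: an elementary derivation. {\it Comm. Math. Phys.}, 157:245--278, 1993.

\bibitem[AP21]{AP} J.~Angst and G.~Poly. Variations on Salem--Zygmund results for random trigonometric polynomials: application to almost sure nodal asymptotics. {\it Electron. J. Probab.}, 26, 2021. arXiv:1912.09928.

\bibitem[AW90]{AW} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. {\it Comm. Math. Phys.}, 130:489--528, 1990.

\bibitem[Bar05]{Ba1} P.~Barone. On the distribution of poles of Pad\'e approximants to the $Z$-transform of complex Gaussian white noise. {\it J. Approx. Theory}, 132:224--240, 2005.

\bibitem[Bar13]{Ba2} P.~Barone. On the universality of the distribution of the generalized eigenvalues of a pencil of Hankel random matrices. {\it Random Matrices Theory Appl.}, 2:1250014, 2013.

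\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart. {\it Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[BP09]{BP} D.~Bessis and L.~Perotti. Universal analytic properties of noise: introducing the $J$-matrix formalism. {\it J. Phys. A}, 42:365202, 2009. arXiv:0807.3101.

\bibitem[BPV13]{BPV} D.~Bessis, L.~Perotti, and D.~Vrinceanu. Noise in the complex plane: open problems. {\it Numer. Algorithms}, 62, 2013.

\bibitem[BS11]{BS} J.~Breuer and B.~Simon. Natural boundaries and spectral theory. {\it Adv. Math.}, 226:4902--4920, 2011.

\bibitem[DV24]{DV1} S.~Dostoglou and P.~Valettas. On the clustering of Pad\'e zeros and poles of random power series. arXiv:2401.11532, 2024.

\bibitem[DV25]{DV2} S.~Dostoglou and P.~Valettas. A probabilistic approach to strong natural boundaries. arXiv preprint, October 2025.

\bibitem[Fro69]{Fr} M.~Froissart. Approximation de Pad\'e: application \`a la physique des particules \'el\'ementaires. In {\it RCP 25}, volume~9. CNRS, Strasbourg, 1969.

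\bibitem[IZ97]{IZ} I.~Ibragimov and O.~Zeitouni. On roots of random polynomials. {\it Trans. Amer. Math. Soc.}, 349:2427--2441, 1997.

\bibitem[Joh88]{Jo} K.~Johansson. On Szeg\H o's asymptotic formula for Toeplitz determinants and generalizations. {\it Bull. Sci. Math.}, 112:257--304, 1988.

\bibitem[Kah85]{Kah} J.-P.~Kahane. {\it Some Random Series of Functions}. Cambridge University Press, second edition, 1985.

\bibitem[Lev96]{Lev} B.~Ya.~Levin. {\it Lectures on Entire Functions}. American Mathematical Society, 1996.

\bibitem[PW17]{PW} L.~Perotti and M.~Wojtylak. Matrix methods for Pad\'e approximation: numerical calculation of poles, zeros and residues. arXiv:1712.01155, 2017.

\bibitem[SV95]{SV} L.~A.~Shepp and R.~J.~Vanderbei. The complex zeros of random polynomials. {\it Trans. Amer. Math. Soc.}, 347:4365--4384, 1995.

\bibitem[SZ54]{SZ} R.~Salem and A.~Zygmund. Some properties of trigonometric series whose terms have random signs. {\it Acta Math.}, 91:245--301, 1954.

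\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:noise}}

For real i.i.d.\ white noise with more than two moments, a closely related statement is in \cite{AP}. We give a short argument that covers our assumptions. It uses the following inequality \cite[Theorem 6.7]{BLM}.

\begin{fact}\label{f:BLM}
Let $Z$ be a real function of independent random variables, and let $Z_k$ be its infimum over the $k$-th variable. If $\sum_k(Z-Z_k)^2\le v$ a.s., then $\mathbb P(Z>\E Z+t)\le e^{-t^2/(2v)}$ for all $t>0$.
\end{fact}

For any coefficients $X_k$, Parseval's identity gives
\begin{equation}\label{eq:pars}
\int_0^{2\pi}|A_n^\theta(\zeta)|^2\,\frac{d\theta}{2\pi}\le e^{2N|\zeta|/n}\,\frac1n\sum_{k<N}|X_k|^2 .
\end{equation}
Under either assumption on the $\xi_k$, the numbers $\delta_T=\sup_k\E\big[|\xi_k|^2\mathbf 1_{\{|\xi_k|>T\}}\big]$ tend to zero as $T\to\infty$. By the strong law of large numbers, a.s.\ for all integers $T\ge0$,
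\begin{equation}\label{eq:slln}
\limsup_n\frac1n\sum_{k<N}|\xi_k|^2\mathbf 1_{\{|\xi_k|>T\}}\le2\delta_T .
\end{equation}

\smallskip
\noindent{\bf Case I:} $h=1$ and $c_k=0$. By \eqref{eq:pars} and \eqref{eq:slln}, the laws of $A_n^\theta$ are a.s.\ tight. Let $\varphi(t)=\sum_jb_je^{t\zeta_j}$ be a finite sum with $b_j,\zeta_j\in\mathbb Q+i\mathbb Q$, and set
\[
\Theta(\theta)=\re\Big(n^{-1/2}\sum_{k<N}\varphi(k/n)\,\xi_ke^{ik\theta}\Big),\qquad\Psi_n=\int_0^{2\pi}e^{i\Theta(\theta)}\,\frac{d\theta}{2\pi}.
\]
It suffices to show that a.s.\ $\Psi_n\to\exp\big(-\frac14\int_0^2|\varphi|^2\big)$, which is the expectation of $\exp\big(i\re\int_0^2\varphi\,dB\big)$.

For fixed $\theta$, the variance of $\Theta(\theta)$ is
\[
\frac1{2n}\sum_{k<N}|\varphi(k/n)|^2+\frac1{2n}\re\sum_{k<N}\varphi(k/n)^2\,\E[\xi_k^2]\,e^{2ik\theta}.
\]
The second term tends to zero in $L^2(d\theta)$. Lindeberg's theorem then shows that $\E\Psi_n$ has the required limit.

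Let $\Psi_n^T$ be defined as $\Psi_n$, with $\xi_k\mathbf 1_{\{|\xi_k|\le T\}}$ in place of $\xi_k$. Let $\hat e(k)$ be the Fourier coefficients of the corresponding function $e^{i\Theta}$. By Taylor's formula, changing the $k$-th variable within the disc of radius $T$ changes $\Psi_n^T$ by at most
\[
C_{T,\varphi}\Big(\frac{|\hat e(k)|+|\hat e(-k)|}{\sqrt n}+\frac1n\Big).
\]
Since $\sum|\hat e(k)|^2=1$, the squares of these bounds sum to at most $C_{T,\varphi}/n$. We apply Fact \ref{f:BLM} to $\pm\re\Psi_n^T$ and $\pm\im\Psi_n^T$. By the Borel--Cantelli lemma, $\Psi_n^T-\E\Psi_n^T\to0$ a.s.

By Parseval's identity and \eqref{eq:slln}, both $|\Psi_n-\Psi_n^T|$ and its expectation have upper limit at most $C_\varphi\sqrt{\delta_T}$. Letting $T\to\infty$ settles Case I.

In this case $(\theta,A_n^\theta)$ converges in law to $(\theta,A)$ with independent components. Indeed, replacing $\theta$ by $\theta+y/n$ shows that every subsequential limit satisfies the hypothesis of Fact \ref{f:indep}.

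\smallskip
\noindent{\bf Case II:} general $h$ and $c_k$. Let $A_n^\theta$ be formed from $F$, and let $\tilde A_n^\theta$ be formed from $\sum\xi_kz^k$. We claim that a.s.
\begin{equation}\label{eq:filter}
A_n^\theta-h(e^{i\theta})\,\tilde A_n^\theta\to0
\end{equation}
locally uniformly in $\zeta$, in measure with respect to $\theta$.

Summing a geometric series shows that each oscillation $\beta_je^{ik\phi_j}$ contributes $O(n^{-1/2})$ for a.e.\ $\theta$. The $o(1)$ part of $c_k$ is negligible by \eqref{eq:pars}. So we may assume that $c_k=0$.

If $h$ is a polynomial, then $S_n(z)$ differs from $h(z)\sum_{k<N}\xi_kz^k$ in a bounded number of terms. These are $o(\sqrt n)$, because \eqref{eq:slln} implies $\max_{k<N}|\xi_k|=o(\sqrt n)$. This proves \eqref{eq:filter} for polynomials. A general $h$ is a limit of polynomials in the $\ell^1$ norm of the coefficients. By Young's inequality, \eqref{eq:pars} and \eqref{eq:slln}, the error of this approximation is small uniformly in large $n$. Thus \eqref{eq:filter} holds.

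Consequently $A_n^\theta$ converges in law to $h(e^{i\theta})A$, with $\theta$ independent of $A$. Multiplication by a unimodular constant preserves the law of $A$, so the limit has the law of $\kappa A$ with $\kappa=|h(e^{i\theta})|$. Finally, $\kappa>0$ a.s., because $h$ is a nonzero bounded holomorphic function in the disc. \prend

\end{document}
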